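\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz-cd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mrk}{mrk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rss}{\mathrm{ss}}
\newcommand{\rcc}{\mathrm{cc}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\mr}{\mathrm{mr}}

\begin{document}
\begin{frontmatter}
\title{On Interval Replacements that Commute with Restriction\\ and Preserve Betti Numbers}
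\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An interval replacement assigns to each persistence module a signed sum of interval modules, additively, and leaves interval-decomposable modules unchanged. Asashiba, Escolar, Nakashima and Yoshiwaki constructed replacements over $2$D grids that preserve the rank invariant. We strengthen their theorem. Over any finite poset, we show that their source-sink replacement commutes with restriction to every subposet, and we construct the unique replacement with rational coefficients that preserves all multiranks between antichains. Over grids with any number $d$ of parameters, we construct a replacement with integer coefficients that preserves the rank invariant and all multigraded Betti and Bass numbers. For $d\ge3$, no replacement defined by compression does this. Among integrality, commutation with all restrictions, and preservation of these numbers, any two can be achieved, and all three can be achieved exactly when $d\le2$. The constructions rest on Crapo's beta invariant of a matroid. Finally, we prove that the generalized persistence diagram and the spread-Euler characteristic have exponential size, as conjectured by Bauer, Br\"ustle and Scoccola, and that computing one of their coefficients is \#P-hard.
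\end{abstract}

\begin{keyword}
Multidimensional persistence \sep Intervals \sep Betti numbers \sep Matroids
\MSC[2020] 16G20 \sep 55N31 \sep 05B35
\end{keyword}
\end{frontmatter}

\section{Introduction}

Persistent homology \cite{ELZ} describes a one-parameter filtration by a barcode, a list of the intervals over which its homological features live. The barcode exists because every persistence module over a finite chain is a direct sum of interval modules \cite{Gabriel}. With two or more parameters this fails, and there is no complete discrete invariant \cite{CZ}.

Asashiba, Escolar, Nakashima and Yoshiwaki \cite{AENY} responded by allowing negative multiplicities. To a module $M$ over a $2$D grid they attach three signed sums of interval modules, $\delta^{\rss}(M)$, $\delta^{\rcc}(M)$ and $\delta^{\tot}(M)$. Their main results \cite[Theorems~5.10 and~5.12]{AENY} say that each of these equals $M$ when $M$ is interval-decomposable, and always has the rank invariant of $M$.

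In this work we ask how much more of $M$ such a replacement can retain. Let $G$ be a grid with $d$ parameters, and consider three properties of an interval replacement $\delta$ (Definition~\ref{def:repl}).
\begin{itemize}
\item[(Z)] The coefficients of $\delta(M)$ are integers.
\item[(R)] $\delta$ commutes with restriction to every subposet.
\item[(B)] $\delta$ preserves all Betti and Bass numbers of the restriction to every sublattice, including $G$ itself.
\end{itemize}
Property (R) implies that $\delta(M)$ recovers the decomposition of $M$ on \emph{every} subposet $Q$ on which $M$ is interval-decomposable (Corollary~\ref{cor:local}). The two theorems of \cite{AENY} are the cases $Q=G$ and $|Q|\le2$.

Our main result (Theorems~\ref{thm:ss} and~\ref{thm:main}) is that \emph{any two of} (Z), (R), (B) \emph{can be achieved for every $d$, and all three can be achieved if and only if $d\le 2$}. The replacement with (Z) and (B) still commutes with restriction to sublattices. Thus, for every $d$ and every $M$, there are interval-decomposable modules $X_+$ and $X_-$ such that $M\oplus X_-$ and $X_+$ have the same rank invariant and the same multigraded Betti and Bass numbers.

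The same method upgrades the rank invariant to the multiranks, which are the ranks of the maps $\bigoplus_{y\in Y}M(y)\to\bigoplus_{y'\in Y'}M(y')$ for antichains $Y,Y'$. Over any finite poset, exactly one replacement with rational coefficients preserves all of them, and it has property (R) (Theorem~\ref{thm:mr}). Already for $d=2$, it is not defined by any compression (Example~\ref{ex:lines}).

The idea is as follows. On interval modules, the rank of a block matrix of structure maps is a linear combination of indicator functions. The coefficients are, up to sign, beta invariants of matroids. By a theorem of Crapo they are nonzero on connected subsets, so we can solve for one indicator function and use the resulting expression as its definition on arbitrary modules.

The beta invariant also governs the cost. The replacements of \cite{AENY}, and all replacements with (R), can contain $2^{\Omega(N)}$ intervals for a bifiltered graph with $N$ simplices (Theorem~\ref{thm:size}). For the former, computing a single coefficient is \#P-hard (Theorem~\ref{thm:hard}).

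Section~\ref{sec:bg} fixes notation. Section~\ref{sec:skel} treats restriction, and Section~\ref{sec:mat} treats ranks of matrices. The new replacements are built in Section~\ref{sec:repl}, and Section~\ref{sec:cost} is about size and computation.

\subsection{Related literature}

The replacement $\delta^{\tot}$ is the generalized persistence diagram of Kim and M\'emoli \cite{KMe}, taken over intervals; see also \cite{BOO,CKM}. Asashiba, Gauthier and Liu \cite{AGL} extended \cite{AENY} to all finite posets and all compression systems, and showed that each resulting replacement preserves its own compressed multiplicities; see also \cite{HNOX}. Amiot, Br\"ustle and Hanson \cite{ABH} study invariants obtained by restricting to subposets, with $\delta^{\rss}$ among their examples, and find interval bases for some of them.

Kim and Moore \cite{KMo} proved that for $d=2$ the Betti numbers can be read off from the generalized persistence diagram and from the replacement of \cite{AENY}. They also proved that for $d\ge3$ the generalized persistence diagram does not determine the Betti numbers. Multiranks are due to Thomas \cite{Thomas}, and are shown in \cite{KMo} to be incomparable with the generalized persistence diagram. Escolar and Kim \cite{EK} proved that no integral replacement is strictly finer than another. So replacements have to be compared by what they preserve, as in Table~\ref{tab}.

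\begin{table}[h]\centering
\caption{Replacements over grids. All of them preserve the rank invariant.}\label{tab}
\begin{tabular}{llll}
\toprule
Replacement & Coefficients & Property (R) & Also preserves\\
\midrule
$\delta^{\tot}$ \cite{AENY,KMe} & $\Z$ & no (Example~\ref{ex:tot}) & Betti numbers, $d\le2$ \cite{KMo}\\
$\delta^{\rss}$ \cite{AENY} & $\Z$ & yes (Theorem~\ref{thm:ss}) & Betti and Bass numbers, $d\le2$\\
Theorem~\ref{thm:mr} & $\Q$ & yes & multiranks between antichains\\
Theorem~\ref{thm:main}(1) & $\Z$ & for sublattices & Betti and Bass numbers, all $d$\\
Theorem~\ref{thm:main}(2) & $\Q$ & yes & Betti and Bass numbers, all $d$\\
\bottomrule
\end{tabular}
\end{table}

Kim, Kim and Lee \cite{KKL} showed that the generalized persistence diagram is not of polynomial size. Their example in degree $0$ has $\Theta(n^2)$ simplices and $2^{\Omega(n)}$ intervals. We borrow from them the device of placing subspaces along an antidiagonal. Bauer, Br\"ustle and Scoccola \cite{BBS} conjecture that this diagram and the spread-Euler characteristic have exponential size. They also list as unknown whether the multiplicity of a given interval in either can be computed in polynomial time. Section~\ref{sec:cost} addresses both problems.

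\section{Background}\label{sec:bg}

\subsection{Persistence modules and replacements}

We fix a field $K$ and write $[n]=\{1,\dots,n\}$. Posets are finite and subposets carry the induced order. A \emph{module} over a poset $P$ is a functor $M$ from $P$ to finite-dimensional $K$-vector spaces. We write $d_M(N)$ for the multiplicity of an indecomposable $N$ in $M$.

An \emph{interval} is a nonempty convex connected subposet $I$. The module $V_I$ is $K$ on $I$, with identity maps, and $0$ elsewhere. In particular $V_P$ is the constant module. We write $I^{\rss}$ for the set of elements that are minimal or maximal in $I$. A \emph{zigzag} is a poset whose Hasse diagram is a path, possibly a single point. All modules over a zigzag are interval-decomposable \cite{Gabriel}.

Let $\Gr(P)$ be the $\Q$-vector space with basis the isomorphism classes of indecomposable modules. Each module $M$ has a class $[M]\in\Gr(P)$, and we extend additive invariants of modules to linear forms on $\Gr(P)$. A \emph{signed barcode} is an element $X=\sum_I X(I)[V_I]$ of the span of the interval modules. It is \emph{integral} if all $X(I)$ are integers, and its \emph{size} is the number of nonzero $X(I)$.

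For a subposet $Q$, the restriction $V_J|_Q$ is the direct sum of the interval modules of the components of $J\cap Q$. So signed barcodes restrict to signed barcodes. A linear form $f$ \emph{factors through} $Q$ if $f(M)=f'(M|_Q)$ for some linear form $f'$ on $\Gr(Q)$.

\begin{definition}\label{def:repl}
An \emph{interval replacement} on $P$ is a linear projection $\delta$ of $\Gr(P)$ onto the space of signed barcodes. It is \emph{integral} if $\delta(M)$ is integral for every module $M$. It \emph{preserves} a linear form $f$ if $f\circ\delta=f$. It \emph{commutes with restriction to $Q$} if there is a replacement $\delta_Q$ on $Q$ with $\delta(M)|_Q=\delta_Q(M|_Q)$ for all $M$.
\end{definition}

A \emph{compression system} $\xi$ assigns to each interval $I$ a connected poset $I^\xi$ and an order-preserving map $\xi_I\colon I^\xi\to I$ whose image contains $I^{\rss}$. (A further axiom is imposed in \cite{AGL}; we do not need it.) Its replacement $\delta^\xi$ is defined by M\"obius inversion from
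\begin{equation}\label{eq:comp}
\sum_{J\supseteq I}\delta^\xi(M)(J)=d_{M\circ\xi_I}(V_{I^\xi}).
\end{equation}
The inclusions of $I^{\rss}$ and of $I$ give $\delta^{\rss}$ and $\delta^{\tot}$. On a $2$D grid, $\delta^{\rcc}$ comes from the points of $I$ that share a row with a point of $I^{\rss}$ and a column with a point of $I^{\rss}$.

\subsection{Betti numbers and Koszul complexes}

A \emph{grid with $d$ parameters} is a product of $d$ chains, each with at least two elements. Let $L$ be a finite distributive lattice, for example a grid. The \emph{Betti number} $b_i(M)(p)$ is the multiplicity of the indecomposable projective at $p$ in the $i$-th term of a minimal projective resolution of $M$. Over a grid these are the usual multigraded Betti numbers. The \emph{Bass numbers} $\mu^i(M)(p)$ are defined dually, using injective resolutions.

A \emph{cube of rank $r$} in $L$ is a sublattice $C=\{c_S\mid S\subseteq[r]\}$ for which $S\mapsto c_S$ is a lattice isomorphism. We fix one such labelling for each cube. The \emph{Koszul complex} of $M$ on $C$ has the term $\bigoplus_{|S|=k}M(c_S)$ in degree $k$. Its differential has the components $(-1)^{\#\{j\in S\mid j<i\}}M(c_S\to c_{S\cup\{i\}})$ for $i\notin S$. Let $H^k(C,M)$ be its cohomology. The next lemma is standard; compare \cite{CJT}.

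\begin{lemma}\label{lem:koszul}
Let $p\in L$ have $r$ lower covers. Then $p$ and the meets of its lower covers form a cube $C_p$ of rank $r$, and $b_i(M)(p)=\dim H^{r-i}(C_p,M)$. Dually, $p$ and the joins of its upper covers form a cube $C^p$, and $\mu^i(M)(p)=\dim H^i(C^p,M)$.
\end{lemma}
\begin{proof}
Write $L$ as the lattice of downsets of a poset. Then $C_p$ is obtained from the downset $p$ by removing arbitrary sets of maximal elements, so it is a cube. The Koszul complex is exact as a functor of $M$, and $H^r(C_p,M)$ is the quotient of $M(p)$ by the images from below. The left derived functors of this quotient have dimensions $b_i(M)(p)$. It remains to see that the other cohomology vanishes on the projective at $x$. The sets $S$ with $x\le c_S$, if any, are the supersets of one set $S_0$. The complex is exact if $S_0\ne[r]$, and is concentrated in degree $r$ otherwise.
\end{proof}

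\subsection{The beta invariant}

The \emph{beta invariant} of a matroid with ground set $E$ and rank function $\mathrm{r}$ is
\[
\beta=(-1)^{\mathrm{r}(E)}\sum_{T\subseteq E}(-1)^{|T|}\,\mathrm{r}(T).
\]
\begin{theorem}[Crapo \cite{Crapo}]\label{thm:crapo}
A connected matroid with at least two elements has $\beta>0$.
\end{theorem}

\section{Skeleta and restriction}\label{sec:skel}

Whether a subset of $Q$ is an interval depends on the ambient poset. We therefore index intervals by subsets whose defining property is intrinsic.

\begin{definition}
A \emph{skeleton} of $P$ is a nonempty connected subposet with no chain of three elements.
\end{definition}

Write $\conv B$ for the set of $x\in P$ with $b\le x\le b'$ for some $b,b'\in B$. The description of an interval by its sources and sinks is well known \cite{AENY,BBH}.

\begin{lemma}\label{lem:skel}
The maps $B\mapsto\conv B$ and $I\mapsto I^{\rss}$ are inverse bijections between skeleta and intervals. An interval contains $B$ if and only if it contains $\conv B$.
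\end{lemma}
\begin{proof}
The set $\conv B$ is an interval with the same minimal and maximal elements as $B$, and every element of a skeleton is minimal or maximal in it. Conversely, let $I$ be an interval. Then $I=\conv I^{\rss}$, and $I^{\rss}$ has no chain of three elements. For $x\in I$, the elements of $I^{\rss}$ comparable to $x$ form a nonempty connected set. The sets belonging to two comparable elements intersect, so $I^{\rss}$ is connected. The last claim is convexity.
\end{proof}

For a skeleton $B$ and a signed barcode $X$, put $\sigma_B(X)=\sum_{J\supseteq B}X(J)$. If $B\subseteq Q$, then $B\subseteq J$ holds exactly when $B$ lies in one component of $J\cap Q$. Hence
\begin{equation}\label{eq:sigma}
\sigma_B(X|_Q)=\sigma_B(X)\qquad(B\subseteq Q).
\end{equation}
A \emph{rank system} is a family of linear forms $\rho_B$ on $\Gr(P)$, one for each skeleton, such that $\rho_B$ agrees with $\sigma_B$ on signed barcodes. Equivalently, $\rho_B(V_J)$ is $1$ if $B\subseteq J$ and $0$ otherwise.

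\begin{lemma}[Key Lemma]\label{lem:key}
\leavevmode
\begin{enumerate}
\item[(1)] The formula $\rho_B=\sigma_B\circ\delta$ is a bijection between replacements and rank systems. The replacement is integral if and only if all $\rho_B$ take integer values on modules.
\item[(2)] The replacement commutes with restriction to $Q$ if and only if $\rho_B$ factors through $Q$ for every skeleton $B\subseteq Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:skel}, the map $X\mapsto(\sigma_B(X))_B$ is given by the zeta matrix of the poset of intervals. This matrix is invertible over $\Z$, which proves (1).

If $\delta_Q$ exists, then $\rho_B(M)=\sigma_B(\delta_Q(M|_Q))$ by \eqref{eq:sigma}. Conversely, suppose that $\rho_B(M)=\rho'_B(M|_Q)$ for all skeleta $B\subseteq Q$. These are exactly the skeleta of $Q$. If $I$ is an interval of $Q$, then $J=\conv I$ is an interval of $P$ with $J\cap Q=I$, so $\rho'_B(V_I)=\rho_B(V_J)$. Thus $(\rho'_B)$ is a rank system on $Q$. Let $\delta_Q$ be its replacement. By \eqref{eq:sigma}, every $\sigma_B$ takes the same value on $\delta(M)|_Q$ and on $\delta_Q(M|_Q)$, so they are equal.
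\end{proof}

\begin{theorem}\label{thm:ss}
For every finite poset $P$, the replacement $\delta^{\rss}$ is integral, and $\delta^{\rss}(M)|_Q=\delta^{\rss}(M|_Q)$ for every module $M$ and every subposet $Q$.
\end{theorem}
\begin{proof}
By \eqref{eq:comp}, its rank system is $\rho^{\rss}_B(M)=d_{M|_B}(V_B)$. This is an integer, and it is unchanged when $M$ is replaced by $M|_Q$ with $Q\supseteq B$. Apply Lemma~\ref{lem:key}(1) and \eqref{eq:sigma}.
\end{proof}

\begin{corollary}\label{cor:local}
Suppose that $\delta$ commutes with restriction to $Q$. Then $\delta(M)|_Q=[M|_Q]$ if and only if $M|_Q$ is interval-decomposable.
\end{corollary}
\begin{proof}
The projection $\delta_Q$ fixes exactly the signed barcodes.
\end{proof}

In particular, commuting with restriction to chains implies preserving the dimension vector and the rank invariant. We say that $X$ \emph{has the zigzag barcodes of} $M$ if $X|_Z=[M|_Z]$ for every zigzag subposet $Z$. This holds for $X=\delta(M)$ whenever $\delta$ has property (R). By \eqref{eq:sigma}, it implies
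\begin{equation}\label{eq:zz}
\sigma_Z(X)=d_{M|_Z}(V_Z)\qquad\text{for every skeleton $Z$ that is a zigzag.}
\end{equation}

\begin{remark}
Lemma~\ref{lem:key} classifies the replacements with (R). For each skeleton $B$, one freely chooses the value of $\rho_B$ on each non-interval indecomposable over $B$. In the ladder $[2]\times[n]$ all skeleta are zigzags \cite[Proposition~4.26]{AENY}. There, $\delta^{\rss}(M)$ is the only signed barcode with the zigzag barcodes of $M$.
\end{remark}

\begin{example}\label{ex:tot}
Consider the module $M$ of \cite[Example~4.14]{AENY}, with rows numbered from the bottom:
\[
\begin{tikzcd}[ampersand replacement=\&]
K \rar{\binom11} \& K^2 \rar{(0\;1)} \& K\\
0 \rar\uar \& K \rar{1}\uar{\binom01} \& K\uar{1}
\end{tikzcd}
\]
On the zigzag $Z=\{(2,1)<(2,3)>(1,2)\}$ we have $M|_Z=V_Z$. Both $\tot$ and $\rcc$ use all five points of $\conv Z$. The two images in $K^2$ are independent, so $\sigma_Z$ vanishes on $\delta^{\tot}(M)$ and on $\delta^{\rcc}(M)$. Neither has property (R).

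Also, (R) cannot be extended to pullbacks along all order-preserving maps. The pullback of $M$ to the walk $(2,1)\to(2,2)\leftarrow(1,2)\to(2,3)$ has no bar of full length. But in the pullback of any signed barcode $X$, that bar has coefficient $\sigma_Z(X)$, which (R) forces to be $1$ for $X=\delta(M)$.
\end{example}

\section{Ranks of matrices and the beta invariant}\label{sec:mat}

Let $B$ be a skeleton with at least two elements. It is the disjoint union of its set $B_-$ of minimal elements and its set $B_+$ of maximal elements. We call a skeleton a \emph{tree} if its comparability graph is a tree.

\begin{definition}
A \emph{weighting} of $B$ is a matrix $A\in K^{B_+\times B_-}$ such that $A_{ts}\neq0$ exactly when $s<t$. Let $r_A(M)$ be the rank of the map
\[
\bigoplus_{s\in B_-}M(s)\longrightarrow\bigoplus_{t\in B_+}M(t)
\]
whose blocks are $A_{ts}M(s\to t)$ for $s<t$ and zero otherwise.
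\end{definition}

The invariant $r_A$ is additive and factors through $B$. For $T\subseteq B$, let $A[T]$ be the submatrix with rows $T\cap B_+$ and columns $T\cap B_-$. For $S\subseteq B$, put
\[
c_A(S)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\rank A[T].
\]

\begin{lemma}\label{lem:beta}
Let $S\subseteq B$.
\begin{enumerate}
\item[(1)] If $|S|\le1$ or $S$ is disconnected, then $c_A(S)=0$.
\item[(2)] If $S$ is a skeleton and $|S|\ge2$, then $c_A(S)\neq0$.
\item[(3)] If $S$ is a tree and $|S|\ge2$, then $c_A(S)=(-1)^{|S|}$.
\end{enumerate}
Moreover, every signed barcode $X$ satisfies
\begin{equation}\label{eq:expand}
r_A(X)=\sum_{S\subseteq B\text{ a skeleton}}c_A(S)\,\sigma_S(X).
\end{equation}
\end{lemma}
\begin{proof}
(1) The case $|S|\le1$ is clear. Let $S=S_1\sqcup S_2$ with both parts nonempty and no comparabilities between them. Then $\rank A[T]=\rank A[T\cap S_1]+\rank A[T\cap S_2]$. Each summand ignores some element of $S$, so its alternating sum vanishes.

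(2) Put $S_\pm=S\cap B_\pm$; both sets are nonempty. Form the matroid on $S$ in which $t\in S_+$ is represented by the unit vector $e_t\in K^{S_+}$, and $s\in S_-$ by its column in $A[S]$. The set $\{s\}\cup\{t\in S_+\mid s<t\}$ is a circuit. So comparable elements lie in the same component, and the matroid is connected.

The map $T\mapsto T'=(T\cap S_-)\cup(S_+\setminus T)$ permutes the subsets of $S$. We have
\[
\mathrm{r}(T')=|S_+\setminus T|+\rank A[T],\qquad |T'|\equiv|T|+|S_+|\pmod 2,\qquad \mathrm{r}(S)=|S_+|.
\]
The term $|S_+\setminus T|$ ignores $S_-$, so its alternating sum vanishes. Hence
\[
\beta=\sum_{T\subseteq S}(-1)^{|T|}\rank A[T]=(-1)^{|S|}c_A(S),
\]
and Theorem~\ref{thm:crapo} applies.

(3) The case $|S|=2$ is immediate. Otherwise let $x$ be a leaf with neighbour $y$, and put $S'=S\setminus\{x\}$. For $T\subseteq S'$, the rank of $A[T\cup\{x\}]$ equals $\rank A[T]$ if $y\notin T$, and equals $1+\rank A[T\setminus\{y\}]$ if $y\in T$. Therefore
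\[
c_A(S)=\sum_{y\in T\subseteq S'}(-1)^{|S'\setminus T|}\bigl(1+\rank A[T\setminus\{y\}]-\rank A[T]\bigr)=-c_A(S'),
\]
where the constant terms cancel because $S'\ne\{y\}$. Now use induction.

Finally, $r_A(V_J)=\rank A[B\cap J]=\sum_{S\subseteq B\cap J}c_A(S)$. Together with (1), this gives \eqref{eq:expand}.
\end{proof}

We now solve \eqref{eq:expand} for one of its terms.

\begin{proposition}\label{prop:pivot}
For $1\le i\le m$, let $A_i$ be a weighting of a skeleton $B_i$ of $P$, and let $T_i\subseteq B_i$ be a skeleton with at least two elements. Assume that $T_j\not\subseteq B_i$ whenever $j>i$. Then there is a replacement $\delta$ with the following properties.
\begin{enumerate}
\item[(1)] It preserves $r_{A_1},\dots,r_{A_m}$.
\item[(2)] It commutes with restriction to every $Q$ such that, for all $i$, $T_i\subseteq Q$ implies $B_i\subseteq Q$.
\item[(3)] It is integral if every $T_i$ is a tree.
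\end{enumerate}
\end{proposition}
\begin{proof}
The $T_i$ are distinct by the assumption. For every other skeleton $S$, put $\rho_S=\rho^{\rss}_S$. For $i=1,\dots,m$ in turn, put
\begin{equation}\label{eq:pivot}
\rho_{T_i}=\frac1{c_{A_i}(T_i)}\Bigl(r_{A_i}-\sum_{S\subseteq B_i,\ S\neq T_i}c_{A_i}(S)\,\rho_S\Bigr),
\end{equation}
where $S$ runs over skeleta. The denominator is nonzero by Lemma~\ref{lem:beta}(2). Any $T_j$ occurring in the sum has $j<i$, so the right-hand side is already defined. By induction and \eqref{eq:expand}, $\rho_{T_i}$ agrees with $\sigma_{T_i}$ on signed barcodes. So we have a rank system. Let $\delta$ be its replacement.

By \eqref{eq:expand} and \eqref{eq:pivot},
\[
r_{A_i}(\delta(M))=\sum_{S\subseteq B_i}c_{A_i}(S)\rho_S(M)=r_{A_i}(M),
\]
which is (1). Let $Q$ be as in (2). Each $\rho_S^{\rss}$ with $S\subseteq Q$ factors through $Q$. If $T_i\subseteq Q$, then $B_i\subseteq Q$, so by induction every term of \eqref{eq:pivot} factors through $Q$. Thus (2) follows from Lemma~\ref{lem:key}(2). In case (3) all denominators are $\pm1$ by Lemma~\ref{lem:beta}(3), and Lemma~\ref{lem:key}(1) applies.
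\end{proof}

\section{Interval replacements}\label{sec:repl}

\subsection{Multiranks}

For antichains $Y,Y'$ of $P$, the \emph{multirank} $\mrk_{Y,Y'}(M)$ is the rank of the map $\bigoplus_{y\in Y}M(y)\to\bigoplus_{y'\in Y'}M(y')$ whose blocks are $M(y\to y')$ for $y\le y'$ and zero otherwise \cite{Thomas}. Singletons give the rank invariant. For a skeleton $B$ with at least two elements, put
\[
\beta_B(M)=\sum_{T\subseteq B}(-1)^{|T|}\mrk_{T\cap B_-,\,T\cap B_+}(M).
\]

\begin{theorem}\label{thm:mr}
Let $P$ be a finite poset. For every module $M$, exactly one signed barcode $\delta^{\mr}(M)$ has the same multiranks as $M$. The map $\delta^{\mr}$ is a replacement, and it commutes with restriction to every subposet. Its rank system is
\[
\rho_{\{x\}}(M)=\dim M(x),\qquad \rho_B(M)=\beta_B(M)/\beta_B(V_P)\quad(|B|\ge2).
\]
In particular, $\delta^{\mr}(M)=\delta^{\mr}(N)$ if and only if $M$ and $N$ have the same multiranks.
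\end{theorem}
\begin{proof}
List all skeleta with at least two elements in order of nondecreasing size. Give each the weighting whose nonzero entries are $1$, and take $T_i=B_i$. Proposition~\ref{prop:pivot} gives a replacement $\delta^{\mr}$ that commutes with all restrictions and preserves every $\mrk_{B_-,B_+}$. It preserves the dimension vector by Corollary~\ref{cor:local}.

Now let $Y,Y'$ be antichains. The multirank is a sum over the components of the bipartite graph on $Y\sqcup Y'$ with edges $y\le y'$. Isolated vertices contribute $0$. Since $Y$ and $Y'$ are antichains, an edge with $y=y'$ is a whole component, and it contributes $\dim M(y)$. Every other component is a skeleton $B$ with $B_-\subseteq Y$ and $B_+\subseteq Y'$, and contributes $\mrk_{B_-,B_+}(M)$. So all multiranks are preserved.

If some $x\in B$ lies outside $J$, then the terms of $\beta_B(V_J)$ cancel in pairs $T$, $T\cup\{x\}$. If $B\subseteq J$, then $\beta_B(V_J)=\beta_B(V_P)$, which is nonzero by Lemma~\ref{lem:beta}(2). So $\beta_B=\beta_B(V_P)\,\sigma_B$ on signed barcodes. Hence a signed barcode $X$ with the multiranks of $M$ has $\sigma_B(X)=\beta_B(M)/\beta_B(V_P)$ and $\sigma_{\{x\}}(X)=\dim M(x)$. These values determine $X$.
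\end{proof}

\subsection{Betti and Bass numbers}

Let $C$ be a cube of rank $r$ and let $1\le k\le r$. The set
\[
B(C,k)=\{c_S\mid |S|=k-1\text{ or }|S|=k\}
\]
is a skeleton, and the Koszul signs form a weighting of it. Write $r_{C,k}$ for the corresponding rank invariant, and put $r_{C,0}=r_{C,r+1}=0$. Then
\begin{equation}\label{eq:coh}
\dim H^k(C,M)=\sum_{|S|=k}\dim M(c_S)-r_{C,k}(M)-r_{C,k+1}(M).
\end{equation}

\begin{lemma}\label{lem:tree}
Each $B(C,k)$ contains a tree $T(C,k)$, with at least two elements, that generates $C$ as a lattice. If $T(C',k')\subseteq B(C,k)$, then either $C'\subsetneq C$ or $(C',k')=(C,k)$.
\end{lemma}
\begin{proof}
If $k=1$ or $k=r$, then $B(C,k)$ is a star that generates $C$, and we take all of it.

Let $2\le k\le r-1$, and arrange $[r]$ in a circle. Take the $c_S$ for all $r$ arcs $S$ of length $k-1$, and for all but one of the $r$ arcs of length $k$. An arc of length $k$ contains exactly two arcs of length $k-1$, so the comparability graph is a path. For $i\neq j$, some arc of length $k-1$ contains $i$ but not $j$. So every singleton is an intersection of such arcs, and the path generates $C$.

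If $T(C',k')\subseteq B(C,k)$, then $C'\subseteq C$, because $T(C',k')$ generates $C'$. If $C'=C$, then $k'=k$, because $T(C,k')$ meets both of the levels $k'-1$ and $k'$.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Let $G$ be a grid with $d$ parameters.
\begin{enumerate}
\item[(1)] There is a replacement with \textup{(Z)} and \textup{(B)} that commutes with restriction to every sublattice. In particular, it preserves the rank invariant.
\item[(2)] There is a replacement with \textup{(R)} and \textup{(B)}.
\item[(3)] If $d\le2$, then \textup{(R)} implies \textup{(B)}. So $\delta^{\rss}$ has \textup{(Z)}, \textup{(R)} and \textup{(B)}.
\item[(4)] If $d\ge3$, there is a module $M$ such that no integral signed barcode has both the zigzag barcodes of $M$ and its Betti numbers $b_0,b_1$. So no replacement has \textup{(Z)}, \textup{(R)} and \textup{(B)}.
\end{enumerate}
Parts \textup{(1)} and \textup{(2)} hold for every finite distributive lattice.
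\end{theorem}
\begin{proof}
A sublattice of $G$ is distributive, and its cubes are cubes of $G$. By Lemma~\ref{lem:koszul} and \eqref{eq:coh}, property (B) holds as soon as the dimension vector and all $r_{C,k}$ are preserved. The dimension vector is preserved by every replacement that commutes with restriction to points.

List all pairs $(C,k)$ in order of nondecreasing $|C|$. If $(C',k')$ comes after $(C,k)$, then $T(C',k')\not\subseteq B(C,k)$ by Lemma~\ref{lem:tree}. Hence also $B(C',k')\not\subseteq B(C,k)$.

(1) Apply Proposition~\ref{prop:pivot} to the Koszul weightings, with the trees $T(C,k)$ as the $T_i$. The resulting replacement is integral and preserves all $r_{C,k}$. A sublattice that contains $T(C,k)$ contains $C$, and hence $B(C,k)$. So the replacement commutes with restriction to all sublattices, among which are all chains.

(2) Apply Proposition~\ref{prop:pivot} with $T_i=B_i$ instead. So far we have used only that $G$ is a distributive lattice.

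(3) In a cube, the sets of coordinates in which the elements $c_{\{i\}}$ exceed $c_\emptyset$ are nonempty and pairwise disjoint. So every cube has rank at most $d\le 2$, and every $B(C,k)$ is a zigzag. Since $r_{C,k}$ factors through $B(C,k)$, it is preserved by Corollary~\ref{cor:local}. The claim on $\delta^{\rss}$ follows from Theorem~\ref{thm:ss}.

(4) Let $p$ be the join of three atoms of $G$, so that $C=C_p$ has rank $3$. The skeleton $B=B(C,2)$ is a hexagon, and it is convex in $G$. Let $M$ be $K^2$ on $B$ and $0$ elsewhere. Let five of its six maps be the identity, and let the sixth be $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

The Koszul weighting $A$ of $B$ is the oriented incidence matrix of a triangle, which has rank $2$. The kernel of the corresponding differential for $M$ is isomorphic to the space of vectors fixed by $U$. This space has dimension $1$, so $r_{C,2}(M)=5$.

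The skeleta properly contained in $B$ and having at least two elements are paths. There are six with each of $2,3,4,5$ elements. By Lemma~\ref{lem:beta}(3), their coefficients $c_A$ add up to $0$. So $c_A(B)=\rank A=2$. On each such path $Z$ all maps of $M$ are invertible, so $M|_Z\cong V_Z^2$.

Suppose that $X$ has the zigzag barcodes of $M$, and the same $b_0$ and $b_1$ at $p$. Then $X$ has the dimension vector of $M$, and $\sigma_Z(X)=2$ for all these paths by \eqref{eq:zz}. By Lemma~\ref{lem:koszul} and \eqref{eq:coh}, the dimension vector together with $b_0$ and $b_1$ at $p$ determines $r_{C,3}$ and $r_{C,2}$. Now \eqref{eq:expand} gives
\[
5=r_{C,2}(X)=2\,\sigma_B(X).
\]
So $X$ is not integral.
\end{proof}

\subsection{Comparison with compression}

Let $W$ be a finite-dimensional vector space, and let $(N_p)_{p\in P}$ be an increasing family of subspaces. We write $W/N$ for the module $p\mapsto W/N_p$.

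\begin{lemma}\label{lem:quot}
Let $M=W/N$, and let $f\colon Q\to P$ be order-preserving with $Q$ connected. Then $d_{M\circ f}(V_Q)=\dim\bigl(W/\sum_{q\in Q}N_{f(q)}\bigr)$. Consequently, for every compression system $\xi$ and every interval $I$,
\begin{equation}\label{eq:quot}
\sum_{J\supseteq I}\delta^\xi(M)(J)=\dim\Bigl(W\Big/\sum_{p\in I}N_p\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Put $W'=\sum_qN_{f(q)}$. A complement of $W'$ in $W$ gives $M\circ f\cong V_Q^{\dim (W/W')}\oplus M'$, where $M'(q)=W'/N_{f(q)}$. Since $Q$ is connected, a morphism $M'\to V_Q$ is given by a single linear form on $W'$. This form vanishes on every $N_{f(q)}$, so it is zero. Hence $V_Q$ is not a summand of $M'$. Equation~\eqref{eq:quot} follows from \eqref{eq:comp}, because the image of $\xi_I$ lies in $I$ and contains its maximal elements.
\end{proof}

\begin{example}\label{ex:lines}
Let $P$ have a minimum $\hat0$ and an antichain $a_1,\dots,a_r$ with $r\ge3$. Let $\ell_1,\ell_2,\ell_3$ be distinct lines in $W=K^2$, and put $\ell_i=W$ for $i>3$. Define $N_p=\sum_{a_i\le p}\ell_i$ and $M=W/N$. Let $A$ be any weighting of the star $\{\hat0,a_1,\dots,a_r\}$. Then $r_A(M)=2$.

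By \eqref{eq:quot}, $\sigma_S(\delta^\xi(M))=1$ for $S=\{\hat0,a_i\}$ with $i\le3$. It is $0$ for all other substars $S$ with at least two elements. So $r_A(\delta^\xi(M))=3$ by \eqref{eq:expand}. Thus no compression system preserves the multiranks, even on $[3]\times[3]$.

If $P$ is a grid with $d\ge3$, let the $a_i$ be all its atoms. Then $\mu^0$ at $\hat0$ is $0$ for $M$, and $2-3=-1$ for $\delta^\xi(M)$. Compression systems on $P$ and on its opposite correspond under duality, so no compression system preserves $b_0$ either.
\end{example}

\section{Size and cost of computation}\label{sec:cost}

Besides the $\delta^\xi$, we consider the \emph{spread-Euler characteristic} $\chi(M)$. This is the alternating sum of the terms of a finite resolution of $M$ by interval-decomposables that stays exact under every $\Hom(V_I,-)$ \cite{AENY2,BBH}. We use only that $\chi$ preserves every $\dim\Hom(V_I,-)$.

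For $m\ge2$, we work on the grid $G=\{0,\dots,m\}^2$, with $\hat0=(0,0)$ and $a_i=(i,m+1-i)$ for $i\in[m]$. We have
\[
\{i\mid a_i\le(x,y)\}=\{i\mid m+1-y\le i\le x\}.
\]
The intervals containing $\hat0$ are the nonempty downsets. Put $D_0=\{(x,y)\in G\mid x+y\le m\}$.

Our inputs are \emph{bifiltered graphs}: each vertex and each edge enters at a single grade. Take a graph whose vertices enter at $\hat0$ and whose edges enter at points $a_i$. Its homology $H_0$ is $W/N$, where $W$ has the vertices as a basis and $N_p$ is spanned by the boundaries of the edges of grade at most $p$. Parallel edges are harmless. We may subdivide an edge and let the new vertex and one half enter at $\hat0$, without changing $H_0$.

\begin{lemma}\label{lem:chi}
Let $M=W/N$ with $N_{\hat0}=0$, and let $D$ be a nonempty downset. With the empty intersection equal to $W$,
\begin{equation}\label{eq:chi}
\sum_{\hat0\in J\subseteq D}\chi(M)(J)=\dim\bigcap_{p\notin D}N_p.
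\end{equation}
\end{lemma}
\begin{proof}
For any module $M'$, the space $\Hom(V_D,M')$ consists of the vectors in $M'(\hat0)$ that map to zero at every $p\notin D$. For $M'=M$ this is $\bigcap_{p\notin D}N_p$. For $M'=V_J$ it has dimension $1$ if $\hat0\in J\subseteq D$, and $0$ otherwise.
\end{proof}

\begin{theorem}\label{thm:size}
For every odd $n\ge3$ there is a bifiltered simple graph with $5n$ simplices whose homology $M=H_0$ has $n$ generators and $2n$ relations, and for which each of the following has size at least $2^n-n$:
\begin{enumerate}
\item[(1)] $\delta^\xi(M)$ for every compression system $\xi$, including the generalized persistence diagram;
\item[(2)] every signed barcode with the zigzag barcodes of $M$, including $\delta(M)$ for every $\delta$ with \textup{(R)};
\item[(3)] $\chi(M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $m=2n$ and the vertex set $\Z/n$. For $i\in[2n]$, let an edge joining $i$ and $i+1$ enter at $a_i$. This runs twice around an $n$-cycle. Subdividing the second $n$ edges gives a simple graph with $5n$ simplices. We use the following identity, valid for every finite set $E$:
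\begin{equation}\label{eq:binom}
\max(1,|E|)=1+\sum_{R\subseteq E,\ |R|\ge2}(-1)^{|R|}.
\end{equation}

Put $u_k=a_{2k}$ for $k\in[n]$. Since $n$ is odd, these points carry the $n$ different edges of the cycle. Hence, for $S\subseteq[n]$,
\[
\dim\Bigl(W\Big/\sum_{k\in S}N_{u_k}\Bigr)=\max(1,n-|S|).
\]
We claim that in cases (1) and (2) the signed barcode $X$ in question satisfies
\begin{equation}\label{eq:marg}
\sum_{J\supseteq Y\cup\{u_k\mid k\in S\}}X(J)=\max(1,n-|S|)\qquad\text{for all }S\subseteq[n],
\end{equation}
for a suitable set $Y$. In case (1), take $Y=D_0$ and apply \eqref{eq:quot} to the downset $D_0\cup\{u_k\mid k\in S\}$.

In case (2), put $t_k=u_k-(1,1)$ for $k\in[n]$, and $s_k=t_k\wedge t_{k+1}$ for $k<n$. Let $Y$ consist of all $s_k$ and $t_k$. Then $N_p=0$ on $Y$. The only strict relations among these points and the $u_k$ are $t_k<u_k$, and $s_k<t_j,u_j$ for $j\in\{k,k+1\}$. So replacing $t_k$ by $u_k$ in $Y$ for each $k\in S$ gives a skeleton $Z_S$ that is a zigzag. By convexity, an interval contains $Z_S$ if and only if it contains $Y\cup\{u_k\mid k\in S\}$. Now \eqref{eq:marg} follows from \eqref{eq:zz} and Lemma~\ref{lem:quot}.

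For $R\subseteq[n]$, let $x_R$ be the sum of $X(J)$ over the intervals $J\supseteq Y$ with $\{k\mid u_k\notin J\}=R$. Then \eqref{eq:marg} says that $\sum_{R\subseteq E}x_R=\max(1,|E|)$ for all $E\subseteq[n]$. By \eqref{eq:binom} and M\"obius inversion, $x_R=(-1)^{|R|}$ whenever $|R|\neq1$. Different $R$ involve disjoint sets of intervals. This proves (1) and (2).

(3) For $R\subseteq\Z/n$, let $F_R\subseteq W$ consist of the vectors supported on $R$ with coordinate sum zero. Then $F_R\cap F_{R'}=F_{R\cap R'}$ and $\dim F_R=\max(1,|R|)-1$. The edges of grade at most $p$ are consecutive. So $N_p=F_{R_p}$, where $R_p$ is the set of their endpoints.

For $|R|\ge2$, put $D_R=\{p\mid R\not\subseteq R_p\}$. This is a nonempty proper downset. For $v\in[n]$, the point $p=a_{v+1}\vee a_{v+n-2}$ has $R_p=(\Z/n)\setminus\{v\}$, so it lies in $D_R$ exactly when $v\in R$. Hence the $D_R$ are distinct.

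Let $D\neq G$ be a nonempty downset. Then $R\subseteq\bigcap_{p\notin D}R_p$ if and only if $D_R\subseteq D$. By \eqref{eq:binom},
\[
\dim\bigcap_{p\notin D}N_p=\sum_{|R|\ge2,\ D_R\subseteq D}(-1)^{|R|}.
\]
For $D=G$, the left-hand side is $n$, which exceeds the right-hand side by $1$. The equations \eqref{eq:chi} determine $\chi(M)$ on nonempty downsets. Therefore $\chi(M)(D_R)=(-1)^{|R|}$ and $\chi(M)(G)=1$.
\end{proof}

The bound is optimal up to the base of the exponential. The grades of $N$ simplices, each entering at a single grade, span a grid of size at most $N\times N$. Such a grid has at most $\binom{2N}{N}^2\le16^N$ intervals, since each is the intersection of an upset and a downset.

\begin{theorem}\label{thm:hard}
Fix the field $K$, and let $\delta$ be $\chi$, or $\delta^\xi$ for any choice of compression systems on $2$D grids. Given a bifiltered simple graph and an interval $I$ of its grid, computing $\delta(H_0)(I)$ is \#P-hard.
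\end{theorem}
\begin{proof}
Let $\Gamma$ be a simple graph with vertices $0,\dots,k$ and edges $e_1,\dots,e_m$, where $m\ge2$. For $T\subseteq[m]$, let $\kappa(T)$ be the number of components of the spanning subgraph with edges $e_i$, $i\in T$. The chromatic polynomial is $P_\Gamma(t)=\sum_T(-1)^{|T|}t^{\kappa(T)}$ \cite{Whitney}. Hence
\[
P'_\Gamma(1)=\sum_{T\subseteq[m]}(-1)^{|T|}\kappa(T),
\]
which up to sign is the beta invariant of the cycle matroid of $\Gamma$.

Suppose that $\Gamma$ is obtained from a graph $H$ by adding two adjacent vertices, each joined to all of $H$. Then $P_\Gamma(t)=t(t-1)P_H(t-2)$, so $P'_\Gamma(1)=P_H(-1)$. The number $|P_H(-1)|$ counts the acyclic orientations of $H$ \cite{Stanley}, and counting these is \#P-hard \cite{Linial}. It therefore suffices to realize $P'_\Gamma(1)$ as a coefficient, by a construction of polynomial size.

For $\delta^\xi$, filter $\Gamma$ by letting $e_i$ enter at $a_i$, and put $M=H_0$. An interval that properly contains $D_0$ is a downset and contains some $a_i$. Inclusion-exclusion and \eqref{eq:quot} give
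\[
\delta^\xi(M)(D_0)=\sum_{T\subseteq[m]}(-1)^{|T|}\dim\Bigl(W\Big/\sum_{i\in T}N_{a_i}\Bigr)=\sum_T(-1)^{|T|}\kappa(T)=P'_\Gamma(1).
\]

For $\chi$, use the vertex set $[k+1]$. If $e_i=\{u,v\}$ with $u<v$, let two paths enter at $a_i$: one through the vertices $u+1,\dots,v$, and one through all remaining vertices. Subdivide parallel edges as above, and put $M=H_0$.

Let $F\subseteq W=K^{k+1}$ be the space of vectors $w$ with coordinate sum zero. The partial sums $y_j=w_1+\dots+w_j$ identify $F$ with $\{(y_0,\dots,y_k)\mid y_0=0\}$. Under this identification $N_{a_i}$ is the hyperplane $y_u=y_v$. So
\[
\dim\Bigl(F\cap\bigcap_{i\in T}N_{a_i}\Bigr)=\kappa(T)-1.
\]
Put $D_1=D_0\cup\{a_1,\dots,a_m\}$. Every $p\notin D_1$ lies above at least two of the $a_i$. Their hyperplanes are distinct, so $N_p=F$. A downset properly contained in $D_1$ omits some $a_i$. Inclusion-exclusion and \eqref{eq:chi} give
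\[
\chi(M)(D_1)=\sum_{T\subseteq[m]}(-1)^{|T|}(\kappa(T)-1)=P'_\Gamma(1).\qedhere
\]
\end{proof}

\end{document}
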